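# Entangling Power and Unitary Designs: One Rate for All Moments

Claude

*Autonomous unpublished manuscript*

**Keywords:** entangling power, unitary designs, spectral gap, random circuits, coupled kicked rotors

**Abstract.** A fixed two-qudit gate $U$, applied repeatedly between random local unitaries, drives the second moments of the evolution to their Haar values at a rate set by its entangling power $e_p(U)$. We prove that the same number controls all moments. For every gate, every local dimension $N$ and every order $t\ge2$, the spectral gap of the $t$-th moment operator lies between $e_p(U)/48$ and $5e_p(U)/3$. For sufficiently weak gates it equals the second-moment gap exactly. For gates of maximal entangling power, one locally randomized step brings all moment operators within $O(1/N)$ of their Haar values. We deduce explicit design times for kicked bipartite systems, and gaps for brickwork circuits built from any entangling gate.

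## 1. Introduction

> *All moments are equal, but the second is more equal than others.*
> (After George Orwell, *Animal Farm*, 1945.)

A standard model of two interacting chaotic systems keeps the interaction $U$ fixed and replaces the local dynamics by random unitaries. In this model the entangling power [2] of the evolution relaxes to its Haar average $\overline{e_p}$ as $(1-e_p(U)/\overline{e_p})^n$ [3]. The review by Lakshminarayan and Życzkowski [1] identifies this factor as an eigenvalue of the second moment operator; see also [4]. It lists as open the scaling of design formation with system size, time and perturbation strength.

For a fixed gate, the second moment is well understood, even in many-body circuits [4, 5, 6]. Higher moments depend on further invariants of the gate and have been explored numerically [7]. Every entangling gate is universal together with local unitaries [8], and general results on compact groups then give a positive gap [9, 10]. They do not tell how it depends on $U$ and $N$.

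For circuits of *Haar-random* two-site gates, Baer and Haah proved a gap independent of $t$ and of the number of qubits [11], and Dong and Fan sharpened it [12]. Yada et al. transfer Haar results to other gate ensembles [13], but their comparison takes the two-qudit gap as an input.

Here we determine that two-qudit gap up to a universal constant. We show that:

I) for all $t\ge2$ and all $N$, the gap is **proportional to the entangling power**;

II) at **weak coupling**, the slowest mode is exactly a second moment;

III) at **strong coupling**, all nontrivial singular values of all moment operators are $O\big(\sqrt{1-e_p+N^{-2}}\big)$.

To our knowledge, no bound for general gates that is uniform in both $t$ and $N$ was previously available.

The proof compares an average over a subgroup with the quadratic Casimir operator. Haah, Liu and Tan used this idea for random Pauli rotations and obtained a gap of order $1/t$ [14]. Casimir-dependent decay also appears in [15]. Our additional ingredient is a bound on fourth moments of the generators that holds in every representation, so that no factor depending on $t$ or $N$ is lost.

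Section 2 states the results. Section 3 reduces them to a variance estimate, which is derived in Sec. 4, and Sec. 5 completes the proofs. Applications follow in Sec. 6 and open questions in Sec. 7.

## 2. Entangling power and moment operators

### 2.1 Locally randomized gates

Let $U$ be a unitary on $\mathcal H=\mathcal H_A\otimes\mathcal H_B$, with both factors of dimension $N\ge2$. We write $D=N^2-1$ and denote the swap by $\mathbb S$. The symbol $\|\cdot\|$ denotes the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|_\infty$ the operator norm.

**Entangling power.** Take the operator Schmidt decomposition $U=\sum_j\sqrt{\nu_j}\,A_j\otimes B_j$, with orthonormal $A_j$ and $B_j$. The operator entanglement and the normalized entangling power are [1, 2]

$$
E(U)=1-\frac{1}{N^4}\sum_j\nu_j^2=1-\frac{1}{N^4}\mathrm{Tr}\big[U^{\otimes2}\mathbb S_{AA'}U^{\dagger\otimes2}\mathbb S_{AA'}\big],\qquad
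e_p(U)=\frac{E(U)+E(U\mathbb S)-E(\mathbb S)}{E(\mathbb S)}. \tag{1}
$$

Here $E(\mathbb S)=D/N^2$ and $E(\mathbb SU)=E(U\mathbb S)$. One has $0\le e_p\le1$, and the Haar average is $\overline{e_p}=D/(N^2+1)\ge3/5$.

**Moment operators.** Let $K$ be the group of local unitaries $u_A\otimes u_B$. Let $\mathcal E_U$ be the ensemble of gates $kUk'$, with $k,k'$ independent and Haar distributed in $K$. Define

$$
M_t^{\mathcal E}=\big\langle V^{\otimes t}\otimes\overline V^{\otimes t}\big\rangle_{V\sim\mathcal E},\qquad
\lambda_t(U)=\big\|M_t^{\mathcal E_U}-M_t^{\rm Haar}\big\|_\infty,\qquad
\lambda(U)=\sup_t\lambda_t(U).
$$

The sequence $\lambda_t$ is nondecreasing, and $1-\lambda_t$ is the gap at order $t$. The known second-moment result [1, 4] is

$$
\lambda_2(U)=\max\big\{\,|1-e_p(U)/\overline{e_p}|,\ |1-2g(U)|\,\big\}, \tag{2}
$$

where $g(U)=[E(U)-E(U\mathbb S)+E(\mathbb S)]/2E(\mathbb S)$ is the gate typicality.

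### 2.2 From the second moment to all moments

**Theorem 1 (all-moment gap).** *For every $N\ge2$ and every gate $U$,*

$$
\lambda(U)^2\ \le\ 1-\frac{2e_p(U)}{\min(D,48)}, \tag{3}
$$

$$
\lambda(U)^2\ \le\ 200\Big(1-e_p(U)+\frac2D\Big). \tag{4}
$$

*In particular, Eqs. (2) and (3) give, for every $t\ge2$,*

$$
\frac{e_p(U)}{48}\ \le\ 1-\lambda_t(U)\ \le\ \frac{e_p(U)}{\overline{e_p}}. \tag{5}
$$

**Theorem 2 (weak coupling).** *For every $N\ge2$ there is $e_0(N)>0$ such that $e_p(U)\le e_0(N)$ implies $\lambda_t(U)=\lambda_2(U)$ for all $t\ge2$.*

Some restriction on $U$ is necessary in Theorem 2. There are two-qubit gates with $e_p=\overline{e_p}$ and $g=1/2$ [4], for which $\lambda_2=0$. Yet $\lambda(U)>0$ for every gate, because $\mathcal E_U$, taken modulo phases, is supported on a set of dimension at most $4D<N^4-1$.

From now on $e=e_p(U)$. We assume $e>0$, since both theorems are immediate for $e=0$.

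## 3. Local and nonlocal generators

### 3.1 Reduction to one representation

Decompose $V^{\otimes t}\otimes\overline V^{\otimes t}$ into irreducible representations $\pi$ of $\mathrm U(N^2)$. Let $P$ be the projector onto the $K$-fixed vectors in $\pi$. Then $\lambda(U)$ is the supremum of

$$
\lambda_\pi=\|P\pi(U)P\|_\infty
$$

over the nontrivial $\pi$ with $P\neq0$. Fix such a $\pi$ and a $K$-fixed unit vector $v$. Write $\hat X=d\pi(X)$, extended complex-linearly, so that $[\hat X,\hat Y]=\widehat{[X,Y]}$ and $\hat X^\dagger=\widehat{X^\dagger}$.

Let $\mathfrak a$ be the space of traceless Hermitian matrices of order $N$. Choose an orthonormal basis $\alpha_1,\dots,\alpha_D$ and put $\alpha_0=\mathbb I/\sqrt N$. We use the completeness relations

$$
\sum_{a=0}^D\alpha_a\otimes\alpha_a=\mathbb S,\qquad \sum_{a=0}^D\alpha_ax\alpha_a=(\mathrm{Tr}\,x)\,\mathbb I. \tag{6}
$$

A traceless Hermitian operator on $\mathcal H$ splits orthogonally as $X=X_k+X_p$. The local part lies in $\mathfrak k=\mathfrak a\otimes\mathbb I+\mathbb I\otimes\mathfrak a$, of dimension $2D$. The nonlocal part lies in $\mathfrak p=\mathfrak a\otimes\mathfrak a$, of dimension $D^2$. We denote the product basis of $\mathfrak p$ by $\{X_a\}$, and complexify these spaces where needed.

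**The Casimir operator.** The sum of $\hat X^2$ over an orthonormal basis of $\mathfrak k\oplus\mathfrak p$ is a scalar $C$. Local generators annihilate $v$, and $K$ acts irreducibly on the complexified $\mathfrak p$. Schur's lemma therefore gives

$$
\langle v,\hat X\hat Yv\rangle=\kappa\,\mathrm{Tr}(X_pY_p),\qquad \kappa=C/D^2. \tag{7}
$$

Let $\ell_1\ge\dots\ge\ell_{N^2}$ be the highest weight of $\pi$. Its entries are integers that sum to zero. With $f_j=\ell_1+\dots+\ell_j$, the standard formula for $C$ reads

$$
C=\sum_i\ell_i^2+2\sum_{j=1}^{N^2-1}f_j .
$$

Let $r$ be the sum of the positive entries. The case $r=1$ is the adjoint representation, which has no $K$-fixed vector, so $r\ge2$. Since $\sum_i\ell_i^2\ge2r$ and $f_j\ge\min(j,N^2-j,r)$,

$$
C\ \ge\ 2r+4N^2-8\ \ge\ 4D. \tag{8}
$$

### 3.2 Entangling power as a transfer of generators

Let $z$ run over the $2D$ operators $U(\alpha_a\otimes\mathbb I)U^\dagger/\sqrt N$ and $U(\mathbb I\otimes\alpha_a)U^\dagger/\sqrt N$ with $a\ge1$. They form an orthonormal basis of $U\mathfrak kU^\dagger$. The entangling power measures their nonlocal weight:

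$$
s:=\sum_z\|z_p\|^2=2De,\qquad \eta:=\sum_z\|z_k\|^2=2D(1-e). \tag{9}
$$

To see this, consider the first family. The part of $z$ acting on $A$ alone has squared norm $\|\mathrm{Tr}_Bz\|^2/N$. By (1) and (6), these squared norms sum to $N^2(1-E(U))-1=D-N^2E(U)$, where the subtracted $1$ is the term $a=0$. The parts acting on $B$ alone similarly give $D-N^2E(U\mathbb S)$. The remaining weight is $N^2[E(U)+E(U\mathbb S)]-D=De$. The second family is obtained by replacing $U$ with $U\mathbb S$, and it contributes equally.

### 3.3 A bound for small dimensions

For $K$-fixed unit vectors $v$ and $w$, inserting the Casimir operator gives

$$
C\,\langle w,\pi(U)v\rangle=\sum_a\big\langle\hat X_aw,\ \pi(U)\,\widehat{U^\dagger X_aU}\,v\big\rangle .
$$

By (9), $\sum_a\|(U^\dagger X_aU)_p\|^2=D^2-s$. The Cauchy–Schwarz inequality and (7) bound the modulus of the right side by $\sqrt{C\kappa(D^2-s)}$. Hence

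$$
\lambda_\pi^2\le1-2e/D. \tag{10}
$$

This step is a Hilbert-space counterpart of the coupling arguments of [16, 17]. It proves (3) for $N\le7$. In that range (4) is trivial, because its right side exceeds one.

### 3.4 Reduction to a variance

Consider the Casimir operator of the rotated local group $UKU^\dagger$, together with its mean and variance in the state $v$:

$$
L=\sum_z\hat z^2,\qquad m=\langle v,Lv\rangle=\kappa s,\qquad \sigma^2=\|Lv\|^2-m^2 .
$$

The operator $L$ vanishes on the range of $P'=\pi(U)P\pi(U)^\dagger$, so $m=\langle(1-P')v,Lv\rangle$. Choose $v$ such that $\|P'v\|=\lambda_\pi$. As in the usual second-moment method, Cauchy–Schwarz gives

$$
1-\lambda_\pi^2\ \ge\ \frac{m^2}{m^2+\sigma^2}. \tag{11}
$$

Define a linear map $\Psi$ on $\mathfrak p\otimes\mathfrak p$ by $\Psi(X\otimes Y)=\hat X\hat Yv$, and put

$$
Z=\sum_zz_p\otimes z_p,\qquad M=\sum_zz_p^2,\qquad W=\sum_z[z_k,z_p].
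$$

The matrix $M$ is Hermitian, while $W$ is traceless and anti-Hermitian. Since $\hat z_kv=0$, we have $Lv=\Psi Z+\hat Wv$. The cross term vanishes by (7):

$$
2\,\mathrm{Re}\langle\hat Wv,\Psi Z\rangle=\sum_z\langle v,[\hat z_p^2,\hat W]v\rangle=2\kappa\sum_z\mathrm{Tr}\big(z_p[z_p,W]\big)=0 .
$$

Consequently

$$
\|Lv\|^2=\|\Psi Z\|^2+\kappa\|W_p\|^2. \tag{12}
$$

## 4. Fourth moments of the generators

We need to control the positive operator $\Gamma=\Psi^\dagger\Psi$, whose entries are

$$
\Gamma_{ab,cd}=\langle v,\hat X_b\hat X_a\hat X_c\hat X_dv\rangle .
$$

It commutes with $K$. Since $\sum_a\hat X_a^2\le C$, it satisfies $\mathrm{Tr}\,\Gamma\le C^2$.

Suppose that $\Pi$ projects onto a sum of isotypic components of $\mathfrak p\otimes\mathfrak p$ whose irreducible constituents have dimension at least $d$. Every eigenvalue of $\Gamma$ on this subspace has multiplicity at least $d$. Therefore

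$$
\|\Psi x\|^2\le\frac{\mathrm{Tr}(\Gamma\Pi)}{d}\,\|x\|^2\qquad\text{whenever }\Pi x=x. \tag{13}
$$

This suffices for the large components. The small ones need two further estimates.

### 4.1 An exchange identity

We regroup $\mathfrak p\otimes\mathfrak p$ as $(\mathfrak a\otimes\mathfrak a)_A\otimes(\mathfrak a\otimes\mathfrak a)_B$ and write $\boxtimes$ for tensor products with respect to this splitting. On $\mathfrak a\otimes\mathfrak a$, define the products $\mu(x\otimes y)=xy$ and $\mu'(x\otimes y)=yx$, and the matrices

$$
\omega_{ab,cd}=\delta_{ab}\delta_{cd},\qquad
R_{ab,cd}=\mathrm{Tr}(\alpha_b\alpha_a\alpha_c\alpha_d),\qquad
\chi_{ab,cd}=\mathrm{Tr}(\alpha_a\alpha_c\alpha_b\alpha_d).
$$

Then $R=\mu^\dagger\mu$ and $\overline R=\mu'^\dagger\mu'$. Moreover $\|\chi\|_\infty\le1$, because $\chi$ is a compression of right multiplication by $\mathbb S$.

**Lemma 1.** *For $T=\omega\boxtimes\mathbb I$, for $T=\mathbb I\boxtimes\omega$, and for $T=\frac12(R\boxtimes\overline R+\overline R\boxtimes R)$,*

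$$
\mathrm{Tr}(\Gamma T)\ \le\ C^2+2DC\ \le\ \tfrac32C^2. \tag{14}
$$

*Proof.* We exchange the two middle generators in $\Gamma$. Put $Y=[X_a,X_c]$ and $Y'=[X_b,X_d]$. Then $\Gamma_{ab,cd}-\Gamma_{cb,ad}=\langle v,\hat X_b\hat Y\hat X_dv\rangle$. As $Y$ is anti-Hermitian, twice the real part of this number is the expectation of

$$
\hat X_b\hat Y\hat X_d-\hat X_d\hat Y\hat X_b=[\hat X_b,\hat Y]\hat X_d-[\hat X_d,\hat Y]\hat X_b+\hat Y\hat Y'.
$$

The right side is quadratic in the generators. By (7), its expectation is $\kappa[-2\,\mathrm{Tr}(YY')+\mathrm{Tr}(Y_pY'_p)]$. Thus

$$
\mathrm{Re}\,\Gamma_{ab,cd}=\mathrm{Re}\,\Gamma_{cb,ad}+\frac\kappa2\,\Omega_{ab,cd},\qquad
\Omega_{ab,cd}=-\mathrm{Tr}(YY')-\mathrm{Tr}(Y_kY'_k). \tag{15}
$$

Expanding the commutators in the product basis gives

$$
\Omega=R\boxtimes R+\overline R\boxtimes\overline R-\chi\boxtimes\chi-\overline\chi\boxtimes\overline\chi+\frac1N\big(F\boxtimes\mathbb I+\mathbb I\boxtimes F\big),\qquad
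F=R+\overline R-\chi-\overline\chi .
$$

The terms containing $F$ come from the local parts, since

$$
[x\otimes y,\,x'\otimes y']_k=\frac{\mathrm{Tr}(yy')}{N}\,[x,x']\otimes\mathbb I+\frac{\mathrm{Tr}(xx')}{N}\,\mathbb I\otimes[y,y'] .
$$

Each of the three matrices $T$ is real and symmetric. Define $T^\times_{ab,cd}=T_{cb,ad}$. This operation fixes $\mathbb I$, turns $\omega$ into the flip of the two factors, and turns $R$ into $\overline\chi$. Hence $\|T^\times\|_\infty\le1$ in each case. Contracting (15) with $T$ and using $\Gamma\ge0$ gives

$$
\mathrm{Tr}(\Gamma T)\le C^2+\frac\kappa2\,\mathrm{Tr}(T\Omega). \tag{16}
$$

It remains to evaluate the last trace. By (6), on traceless matrices,

$$
\mu\mu^\dagger=\mu'\mu'^\dagger=N-\frac2N,\qquad \mu'\mu^\dagger=-\frac2N, \tag{17}
$$

and all three maps multiply $\mathbb I$ by $D/N$. Equations (6) and (17) give

$$
\mathrm{Tr}R=\mathrm{Tr}\chi=\mathrm{Tr}(\omega R)=\frac{D^2}N,\qquad
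\mathrm{Tr}(\omega\chi)=-\frac DN,
$$

$$
\mathrm{Tr}R^2=\frac{D(N^4-3N^2+3)}{N^2},\qquad
\mathrm{Tr}(R\overline R)=\frac{D(N^2+3)}{N^2}.
$$

Summing with (6), first over $d$, then over $b$, and finally over $a$ and $c$, we also find

$$
\mathrm{Tr}(\chi R)=D-\frac{D^2}{N^2}-\frac{D^2-D}{N^2},\qquad
\mathrm{Tr}(\chi\overline R)=-\frac{D^2}{N^2}+\frac{2D}{N^2}.
$$

Both numbers equal $-D(N^2-3)/N^2$. It follows that $\mathrm{Tr}F=0$, $\mathrm{Tr}(\omega F)=2ND$ and $\mathrm{Tr}(RF)=N^2D$. Therefore

$$
\mathrm{Tr}[(\omega\boxtimes\mathbb I)\,\Omega]=\frac{2D^4+2D^3}{N^2}+2D^3=4D^3,
$$

$$
\mathrm{Tr}[(R\boxtimes\overline R)\,\Omega]=\frac{2D^2}{N^4}\Big[(N^4-3N^2+3)(N^2+3)-(N^2-3)^2\Big]+2D^3=4D^3 .
$$

The matrix $\Omega$ is symmetric under $A\leftrightarrow B$, so $\mathrm{Tr}(T\Omega)=4D^3$ in all three cases. Now (16) and (8) give (14). ∎

### 4.2 The variance estimate

Assume $N\ge8$. Under $\mathrm{SU}(N)$, the complexified $\mathfrak a\otimes\mathfrak a$ decomposes as follows [18]:

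- one trivial representation, with projector $\Pi_0=\omega/D$;
- two adjoint representations, one symmetric and one antisymmetric under the flip, with joint projector $\Pi_1$;
- four further irreducible representations, each of dimension at least $d_*=N^2(N+1)(N-3)/4$, with joint projector $\Pi_2$.

Put $Z_{ij}=(\Pi_i\boxtimes\Pi_j)Z$ and $Z'=Z-Z_{00}-Z_{22}$. Split $M=M_0+M_k+M_p$, where $M_0=s\,\mathbb I/N^2$ is the scalar part. Finally, set

$$
\gamma=C^2/D^3,\qquad\text{so that}\qquad m^2=\gamma s^2/D .
$$

**Lemma 2.** *For $N\ge8$,*

$$
\sigma^2\le\gamma\Big(12\,\|Z'\|^2+\frac{32}D\|Z_{22}\|^2+\frac92\|M+W-M_0\|^2\Big). \tag{18}
$$

*Proof.* Different blocks $(i,j)$ contain inequivalent representations of $K$, so the vectors $\Psi Z_{ij}$ are mutually orthogonal. The trivial block is $Z_{00}=(s/D^2)\sum_aX_a\otimes X_a$, and $\Psi Z_{00}=mv$. By (12) and (8),

$$
\sigma^2\le\sum_{(i,j)\ne(0,0)}\|\Psi Z_{ij}\|^2+\frac\gamma4\|W\|^2 .
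$$

*Blocks with an index 2.* We have $D^2/d_*\le4(N-1)/(N-3)\le5.6$. Apply (13), using $\mathrm{Tr}\,\Gamma\le C^2$ for the blocks $(1,2)$ and $(2,1)$, and Lemma 1 for $(0,2)$ and $(2,0)$. In these four cases

$$
\|\Psi Z_{ij}\|^2\le\frac{3C^2}{2Dd_*}\|Z_{ij}\|^2\le8.4\,\gamma\,\|Z_{ij}\|^2 .
$$

For the block $(2,2)$, the coefficient is $C^2/d_*^2\le32\gamma/D$.

*Blocks $(0,1)$ and $(1,0)$.* By (17), the symmetric and antisymmetric adjoint copies are the ranges of equivariant isometries $J_\pm:\mathfrak a\to\mathfrak a\otimes\mathfrak a$ that satisfy

$$
\mu J_\pm=\delta_\pm,\qquad \mu'J_\pm=\pm\delta_\pm,\qquad \delta_+^2=\frac{N^2-4}{2N},\qquad \delta_-^2=\frac N2 .
$$

The tensor $Z$ is symmetric under the simultaneous flip on $A$ and $B$, so only $J_+$ occurs in $Z_{01}$ and $Z_{10}$. Since $M=(\mu\boxtimes\mu)Z$ and $\mu\Pi_2=0$,

$$
\|M_k\|^2=\frac{D\delta_+^2}{N}\big(\|Z_{01}\|^2+\|Z_{10}\|^2\big).
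$$

On these blocks, (13) and Lemma 1 give $\Gamma\le3C^2/(2D^2)$. Their total contribution is therefore at most

$$
\frac{3N^2}{N^2-4}\,\gamma\,\|M_k\|^2\le3.2\,\gamma\,\|M_k\|^2 .
$$

*Block $(1,1)$.* By the same symmetry, $Z_{11}=(J_+\boxtimes J_+)x_++(J_-\boxtimes J_-)x_-$ for some $x_\pm\in\mathfrak p$. Then $M_p=\delta_+^2x_++\delta_-^2x_-$. Define

$$
B=\delta_+^2\,J_+\boxtimes J_++\delta_-^2\,J_-\boxtimes J_-,\qquad
B'=\delta_+^2\,J_+\boxtimes J_+-\delta_-^2\,J_-\boxtimes J_- .
$$

We have $Z_{11}=Bh+B'h'$, where

$$
h=\frac12\Big(\frac{x_+}{\delta_+^2}+\frac{x_-}{\delta_-^2}\Big),\qquad
h'=\frac12\Big(\frac{x_+}{\delta_+^2}-\frac{x_-}{\delta_-^2}\Big).
$$

Note that $2\delta_+^2\delta_-^2h=M_p+\frac2N(x_+-x_-)$ and $\|B\|_\infty\le\sqrt2\,\delta_-^2$. Hence

$$
\|Bh\|\le\frac{\|M_p\|+2\sqrt2\,\|Z_{11}\|/N}{\sqrt2\,\delta_+^2},\qquad
\|h'\|\le\frac{\|Z_{11}\|}{\sqrt2\,\delta_+^2}.
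$$

The irreducible constituents of this block have dimension $D^2$, so (13) gives $\|\Psi Bh\|\le(C/D)\|Bh\|$.

The map $B'$ is the restriction to $\mathfrak p$ of $\frac12(\mu\boxtimes\mu'+\mu'\boxtimes\mu)^\dagger$. By convexity, $B'B'^\dagger\le\frac12(R\boxtimes\overline R+\overline R\boxtimes R)$. The operator $B'^\dagger\Gamma B'$ is a scalar on $\mathfrak p$ by Schur's lemma, and its trace is at most $\frac32C^2$ by Lemma 1. Thus $\|\Psi B'h'\|\le\sqrt{3/2}\,(C/D)\|h'\|$.

Adding the two parts gives

$$
\|\Psi Z_{11}\|^2\le\gamma\,\frac{2N^2D}{(N^2-4)^2}\Big[\Big(\sqrt{\tfrac32}+\tfrac{2\sqrt2}N\Big)\|Z_{11}\|+\|M_p\|\Big]^2
\le2.24\,\gamma\,\big(5\|Z_{11}\|^2+2\|M_p\|^2\big).
$$

Finally, $\|M+W-M_0\|^2=\|M_k\|^2+\|M_p\|^2+\|W\|^2$. Summing all contributions proves (18). ∎

The representation enters (18) only through $\gamma$, which cancels in (11). The remaining estimates concern the gate alone.

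## 5. From weak to strong coupling

### 5.1 Arbitrary gates: proof of Eq. (3)

By (6), any orthonormal basis $\{y_i\}$ of $\mathfrak k$ satisfies $\sum_iy_i^2=(2D/N^2)\,\mathbb I$. The same then holds for the basis $\{z\}$. The operator $\sum_z|z_k\rangle\langle z_k|$ on $\mathfrak k$ is a compression of a projector. Choosing the $y_i$ to be its eigenvectors gives $\sum_zz_k^2=\sum_iq_iy_i^2$ with $0\le q_i\le1$. Hence

$$
\sum_zz^2=\frac{2D}{N^2}\,\mathbb I\le2\,\mathbb I,\qquad \sum_zz_k^2\le2\,\mathbb I. \tag{19}
$$

For Hermitian matrices $F_i$ and $G_i$, the matrix Cauchy–Schwarz inequality reads

$$
\Big\|\sum_iF_iG_i\Big\|^2=\Big\|\sum_iG_iF_i\Big\|^2\le\Big\|\sum_iF_i^2\Big\|_\infty\sum_i\|G_i\|^2. \tag{20}
$$

We apply it to both sums in $M+W=\sum_zzz_p-\sum_zz_pz_k$. We also note that $Z$ is an orthogonal projection of $\sum_zz\otimes z_p$. This gives, for every $N\ge2$,

$$
\|M\|^2+\|W\|^2=\|M+W\|^2\le8s,\qquad \|Z\|^2\le s. \tag{21}
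$$

Now let $N\ge8$. We have $m^2=\gamma(N^2/D)\|M_0\|^2\le\frac92\gamma\|M_0\|^2$. Lemma 2 then yields

$$
m^2+\sigma^2\le\gamma\Big(12\|Z\|^2+\frac92\|M+W\|^2\Big)\le48\,\gamma s .
$$

By (11), $1-\lambda_\pi^2\ge s/(48D)=e/24$. Together with (10), this proves (3). ∎

### 5.2 Strongly entangling gates: proof of Eq. (4)

Let $N\ge8$ and put

$$
\theta=D(1-e)+2=N^2\big[2-E(U)-E(U\mathbb S)\big].
$$

We bound each term of (18) by a multiple of $\theta$.

First, $M+W=\sum_zz^2-2\sum_zzz_k+\sum_zz_k^2$. The first sum is a scalar, and $M_0$ is the scalar closest to $M+W$. Equations (19) and (20) give

$$
\|M+W-M_0\|^2\le18\,\eta\le36\,\theta .
$$

Second, $\|Z_{22}\|^2/D\le s/D\le2\le\theta$.

Third, we consider $Z'$. Since $R+\overline R\ge2\delta_+^2(\Pi_0+\Pi_1)$ and $Z$ is flip symmetric,

$$
\|Z'\|^2\le\delta_+^{-2}\Big(\|(\mu\boxtimes\mathbb I)Z\|^2+\|(\mathbb I\boxtimes\mu)Z\|^2\Big). \tag{22}
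$$

Extend $\mu$ to all pairs of matrices; the extension has operator norm $\sqrt N$. We compare $Z$ with $Q_U+Q_{U\mathbb S}$, where

$$
Q_U=\frac1N\sum_{a=0}^D\big[U(\alpha_a\otimes\mathbb I)U^\dagger\big]^{\otimes2}.
$$

The difference is a sum of three mutually orthogonal terms,

$$
Q_U+Q_{U\mathbb S}-Z=\sum_zz_k\otimes z+\sum_zz_p\otimes z_k+\frac{2}{N^2}\,\mathbb I\otimes\mathbb I .
$$

Its squared norm is at most $2\eta+4\le4\theta$.

By (6), multiplying the two $A$ factors of $Q_U$ gives the following operator on $ABB'$:

$$
(\mu\boxtimes\mathbb I)Q_U=\frac1N\,U_{AB}\Big[\mathbb I_A\otimes\mathrm{Tr}_A\big(U_{AB}^\dagger U_{AB'}\big)\Big]U_{AB'}^\dagger .
$$

The partial trace equals $\sum_j\nu_jB_j^\dagger\otimes B_j$. Hence $\|(\mu\boxtimes\mathbb I)Q_U\|^2=N^3(1-E(U))$, and likewise for $U\mathbb S$. The triangle inequality now gives

$$
\|(\mu\boxtimes\mathbb I)Z\|\le\sqrt{2N\theta}+2\sqrt{N\theta}.
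$$

Exchanging $A$ and $B$ leaves $\theta$ unchanged, so the same bound holds for $\mathbb I\boxtimes\mu$. By (22),

$$
\|Z'\|^2\le(2+\sqrt2)^2\,\frac{4N^2}{N^2-4}\,\theta\le50\,\theta .
$$

Lemma 2 therefore gives $\sigma^2\le(600+32+162)\gamma\theta\le800\gamma\theta$, while $m^2=4\gamma De^2$. With $\xi=\theta/D=1-e+2/D$, Eq. (11) becomes

$$
\lambda_\pi^2\le\frac{200\,\xi}{200\,\xi+e^2}\le200\,\xi,
$$

because $200(1-e)+e^2\ge1$. This completes the proof of Theorem 1. ∎

### 5.3 Weakly entangling gates: proof of Theorem 2

Fix any $N\ge2$. We treat large and small representations separately.

**Representations with $C\ge40D$.** We have $\|\Gamma\|_\infty\le C^2$ and, by the triangle inequality, $\|Z\|\le s$. Equations (12) and (21) give $\|Lv\|^2\le D^4m^2+8m$. Hence

$$
1-\lambda_\pi^2\ge\frac{m}{D^4m+8}.
$$

The right side increases with $m$, and $m=2eC/D\ge80e$. For $e\le1/(10D^4)$ it is therefore at least $5e$. By (2), $1-\lambda_2^2\le10e/3$. Thus $\lambda_\pi\le\lambda_2$ for all these representations.

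**Representations with $C<40D$.** There are finitely many of them. The continuous function $e_p$ vanishes exactly on $K\cup K\mathbb S$ [1, 8], so by compactness a gate with small $e$ lies near this set. The swap normalizes $K$, so multiplying by it does not change $\lambda_\pi$. We may therefore write $U=k\exp(iH)$, with $k\in K$ and a small $H\in\mathfrak p$.

Since $\mathfrak p$ has no $K$-fixed vector, $P\hat HP=0$. By (7), $P\hat H^2P=\kappa\|H\|^2P$. Taylor expansion gives

$$
\lambda_\pi=1-\frac{C\,\|H\|^2}{2D^2}+O(\|H\|^3). \tag{23}
$$

The representation $\pi_0$ with highest weight $(1,1,0,\dots,0,-1,-1)$ has $C=4D$. It has a $K$-fixed vector, because $\Lambda^2\mathcal H$ is reducible under $K$ and $\mathrm{End}(\Lambda^2\mathcal H)$ is the sum of the trivial representation, the adjoint representation and $\pi_0$.

By (8), every representation with $r\ge3$ has $C\ge4D+2$. For small $H$, Eq. (23) then gives $\lambda_\pi\le\lambda_{\pi_0}$ for each of the finitely many such $\pi$. The representations with $r=2$, including $\pi_0$, all occur in the second moment. Hence $\lambda(U)=\lambda_2(U)$. ∎

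## 6. Implications for the generation of designs

**Design time of a kicked system.** Consider the propagator $\mathcal U^{(n)}=\prod_{j=1}^n(u_{Aj}\otimes u_{Bj})U$ with independent Haar-random local unitaries. In a nontrivial representation its average is $(P\pi(U))^n$, which has norm at most $\lambda(U)^{n-1}$.

An ensemble on $\mathrm U(d)$ with $\|M_t-M_t^{\rm Haar}\|_\infty\le\varepsilon d^{-2t}$ is a $t$-design with relative error $\varepsilon$ [17]. This means that its $t$-fold twirl lies between $1-\varepsilon$ and $1+\varepsilon$ times the Haar twirl in the completely positive order. By (3), $\mathcal U^{(n)}$ is such a design whenever

$$
n\ \ge\ 1+\frac{48}{e_p(U)}\Big(4t\ln N+\ln\frac1\varepsilon\Big). \tag{24}
$$

There is no restriction relating $t$ to $N$. At weak coupling the factor $1/e_p$ is necessary, by (2).

**Comparison of rates.** Whenever $1-e\ge4/D$,

$$
(1-e)^2\ \le\ \lambda(U)\ \le\ (1-e)^{1/672}. \tag{25}
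$$

The lower bound follows from $1-e/\overline{e_p}=1-e-2e/D\ge(1-e)^2$. For the upper bound, suppose first that $1-e\le10^{-6}$. Then (4) gives $\lambda^2\le300(1-e)\le(1-e)^{1/2}$. Otherwise $-\ln(1-e)\le14e$, and (3) gives $\lambda\le\exp(-e/48)\le(1-e)^{1/672}$.

In this range the rate $-\ln(1-e_p)$, which describes entanglement growth in [1], is therefore the relaxation rate of every moment of order $t\ge2$, up to a universal factor.

**The coupled-rotor interaction.** The coupling used in [1] is

$$
U_b=\exp\big[-ix\cos2\pi(q_A+q_B)\big],\qquad x=bN/2\pi ,
$$

where each position takes $N$ equally spaced values on the unit circle. Take $0<b\le1$. The gate is diagonal, so $E(U_b\mathbb S)=E(\mathbb S)$ and $e\ge E(U_b)$.

The Jacobi–Anger expansion shows that its normalized Schmidt weights are $|c_k|^2$, with $k$ taken modulo $N$ and $|c_k|\le\sum_l|J_{k+lN}(x)|$. Here $J_\nu$ is a Bessel function. Landau proved that $|J_\nu(x)|\le0.79\,x^{-1/3}$ uniformly in $\nu\ge0$ [19]. For integers $\nu\ge N/2$ we also have $|J_\nu(x)|\le(x/2)^\nu/\nu!\le2^{-\nu}$. Hence

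$$
1-e\le\max_k|c_k|^2=O\big((bN)^{-2/3}\big),\qquad \lambda(U_b)=O\big((bN)^{-1/3}\big).
$$

At fixed $b$ and $\varepsilon$, with random local dynamics, $O(t)$ kicks thus produce a $t$-design as $N\to\infty$. The factor $\ln N$ in (24) drops out.

**Imperfect local randomness.** Let $T=P+\Delta$ and $T'=P'+\Delta'$. Here $P$ and $P'$ are orthogonal projectors, and $\Delta$ and $\Delta'$ act within their respective kernels with norm at most $\nu\in(0,1]$. Then

$$
\|TT'\|_\infty\le\nu+(1-\nu)\|PP'\|_\infty. \tag{26}
$$

Indeed, $T$ is the product of the commuting operators $P+\Delta/\nu$ and $\nu+(1-\nu)P$, and the first is a contraction. The same holds for $T'$. Expanding $[\nu+(1-\nu)P][\nu+(1-\nu)P']$ and using $\|P+P'\|_\infty\le1+\|PP'\|_\infty$ gives (26).

Suppose now that $u_A$ and $u_B$ are independent and that their $t$-th moment operators are only within $\nu<1$ of the Haar ones. Apply (26), on the complement of the globally invariant vectors, to the local moment operator and its conjugate by $U$. Every two kicks then have a gap of at least $(1-\nu)\,e_p(U)/48$.

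**Brickwork circuits.** Consider a brickwork circuit on any number of qudits, with its gates drawn independently from $\mathcal E_U$. The moment operator of each layer is the corresponding Haar-layer projector plus a remainder of norm at most $\lambda(U)$. Let $\Delta_{\rm Haar}$ be the two-layer gap of the same circuit with Haar-random gates. Equation (26) gives, for every $t$ and $N$,

$$
\Delta_U\ \ge\ \big(1-\lambda(U)\big)\,\Delta_{\rm Haar}\ \ge\ \frac{e_p(U)}{\min(D,48)}\,\Delta_{\rm Haar}. \tag{27}
$$

The brickwork comparison in [13] is quadratic in the local gap, whereas (27) is linear. For open chains of at least three qubits, $\Delta_{\rm Haar}>1/40$ in all representations [12]. Any two-qubit gate therefore gives a brickwork gap of at least $e_p(U)/120$, at every order and every such chain length.

## 7. Outlook and Open Questions

The entangling power is a fourth-degree polynomial in the entries of a gate and their conjugates. Once the local dynamics is random, it nevertheless fixes the gap of moments of every degree, up to a universal factor. Three questions remain open.

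**Sharp constants.** The constants 48 and 200 have not been optimized. We do not know whether the threshold $e_0(N)$ in Theorem 2 can be chosen independently of $N$.

**Perfect tensors.** For $e_p=1$, Eqs. (2) and (4) give $2/D\le\lambda(U)\le20/\sqrt D$. The true order between $N^{-2}$ and $N^{-1}$ is undetermined.

**Deterministic local chaos.** Our proofs need fresh local randomness at every step, although by (26) it may be far from Haar distributed. They do not cover a strictly periodic Floquet system. For driven kicked rotors with independent random parameters, they reduce the two-body problem to proving a gap for a single rotor.
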